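\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\ $\Box$\par\medskip}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\vac}{{\mathbf 1}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{A counting proof of the classification of modules\\
for $A_1^{(1)}$ vertex operator algebras\\ at admissible level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Adamovi\'c and Milas that, for
$A_1^{(1)}$ at an admissible level $k$, the irreducible $L(k,0)$--modules in
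the category $\cO$ are the admissible highest weight modules. The proof counts
the roots of one polynomial and uses no formula for a singular vector.
Zhu's algebra and the irreducible weight modules are obtained as consequences.
\end{abstract}

\section{Introduction}

The irreducible vacuum module $L(k,0)$ of an affine Lie algebra at a
noncritical level is a vertex operator algebra (VOA). By the theory of Frenkel
and Zhu ([FZ], [Z]), its irreducible modules are governed by an associative
algebra $A(L(k,0))$, which is a quotient of $U(\g)$. The difficulty is to find
the relations of this quotient.

For $A_1^{(1)}$ and admissible $k$, Adamovi\'c and Milas [AM] proved that the
irreducible $L(k,0)$--modules in the category $\cO$ are the modular invariant
representations of Kac and Wakimoto [KW] (see also [DLM], [FM]). They take the
Malikov--Feigin--Fuchs formula with rational powers [MFF] for the generator of
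the maximal ideal, and project it to $U(\g)$ following Fuchs [F]. Ridout and
Wood [RW] gave a second proof, which uses Wakimoto modules, screening operators
and Jack polynomials. Arakawa [Ar] extended the theorem to all simple $\g$, but
his proof that the list is complete rests on the case $A_1^{(1)}$.

The aim of this paper is to prove the theorem without computing any relation.
Write $k+2=(N+1)/q$ in lowest terms. Suppose that the maximal ideal begins in
degree $d$, with a $\g$--module of highest weight $2m$. Then there are at most
$d$ irreducible modules in $\cO$, since their highest weights are roots of a
nonzero polynomial of degree at most $d$. There are at least $mq$ of them,
since the weights $0,\dots,m-1$ occur for a trivial reason and two symmetries
turn each of these into $q$ weights. The Sugawara formula gives
$d=mq\,(m+1)/(N+1)$, and the Kac--Kazhdan theorem gives $m\le N$. So the two
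estimates meet, and the theorem follows.

The proof quotes three general results: Zhu's correspondence, Li's twisting of
modules, and the Kac--Kazhdan theorem on Verma modules. None of them is special
to admissible levels. The use of the two symmetries is taken from [Ar]. The
idea of proving a list complete by a degree bound in Zhu's algebra appears, for
$osp(1|2)$, in [CKLR]. We compare our argument with these and other works in
Section 5.

\section{Preliminaries}

\subsection{Vertex operator algebras associated to $A_1^{(1)}$}

Let $\g=sl(2,\C)$, with $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and with the
invariant form normalized by $(e,f)=1$. For $r\in\C$ let $V(r)$ be the
irreducible $\g$--module whose highest weight vector has $h$--eigenvalue $r$.
The central element
$$C=(h+1)^2+4fe=(h-1)^2+4ef$$
of $U(\g)$ acts on $V(r)$ as $(r+1)^2$. We write $\Z_+=\{0,1,2,\dots\}$.

The affine Lie algebra $\hg$ is spanned by $x(n)$, $x\in\g$, $n\in\Z$, and a
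central element $c$, with
$[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}(x,y)c$. We identify $x$ with $x(0)$,
and let $\hg_-$ be the span of the $x(n)$ with $n<0$.

Fix $k\ne-2$ and put $t=k+2$. For an irreducible $\g$--module $U$, let $c$ act
on $U$ as $k$ and let $x(n)$, $n>0$, act as zero. The induced $\hg$--module
$$M(k,U)=U(\hg_-)\otimes U$$
is graded, with $U$ in degree $0$ and $\deg x(-n)=n$. Its irreducible quotient
is denoted by $L(k,U)$. For $U=V(r)$ we write $M(k,r)$ and $L(k,r)$. The
modules $L(k,r)$, $r\in\C$, are all the irreducible modules of level $k$ in the
category $\cO$.

We recall some facts from [FZ]. The module $M(k,0)=U(\hg_-)\vac$ is a VOA. It
acts on every $M(k,U)$ and $L(k,U)$ by normally ordered products:
\begin{equation}\label{Y}
Y(x_1(-n_1)\cdots x_s(-n_s)\vac,z)=
{:}\,\partial^{(n_1-1)}x_1(z)\cdots\partial^{(n_s-1)}x_s(z)\,{:}\,,
\end{equation}
where $x(z)=\sum_n x(n)z^{-n-1}$ and $\partial^{(n)}=\partial_z^n/n!$. The
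Virasoro operator $L_0$ is given by the Sugawara formula
\begin{equation}\label{sug}
4tL_0=C-1+\sum_{n>0}\bigl(4e(-n)f(n)+4f(-n)e(n)+2h(-n)h(n)\bigr).
\end{equation}
On the degree $d$ part of $M(k,r)$ we have $4tL_0=(r+1)^2-1+4td$. In
particular, all submodules of $M(k,r)$ are graded.

The ideals of $M(k,0)$ are its $\hg$--submodules. Let $J=\bigoplus_n J_n$ be
the maximal proper ideal, so that $L(k,0)=M(k,0)/J$. An $L(k,0)$--module is an
$M(k,0)$--module on which $Y(a,z)=0$ for all $a\in J$.

\subsection{Zhu's algebra}

Define a linear map $F:M(k,0)\to U(\g)$ by
$$F(x_1(-n_1)\cdots x_s(-n_s)\vac)=(-1)^{n_1+\cdots+n_s-s}\,x_s\cdots x_1
\qquad(n_i\ge1).$$
It sends vectors of degree $d$ to elements of PBW degree at most $d$, and
\begin{equation}\label{F}
F(x(0)a)=[x,F(a)],\qquad F(x(-n)a)=(-1)^{n-1}F(a)\,x\quad(n\ge1).
\end{equation}

\begin{theorem}[{[FZ], [Z]}]\label{zhu}
Let $K$ be a proper ideal of $M(k,0)$. Then $F(K)$ is a two-sided ideal of
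$U(\g)$, and $A(M(k,0)/K)\cong U(\g)/F(K)$. For an irreducible $\g$--module
$U$, the module $L(k,U)$ is a module for $M(k,0)/K$ if and only if $F(K)U=0$.
\end{theorem}

\subsection{Twisting of modules}

\begin{theorem}[{[Li]}]\label{li}
Let $V$ be a VOA. Let $b\in V$ satisfy $L_nb=\delta_{n,0}b$ and
$b(n)b\in\delta_{n,1}\C\vac$ for $n\ge0$, and let $b(0)$ act semisimply on $V$
with integer eigenvalues. Set
$$\Delta(b,z)=z^{b(0)}\exp\Bigl(\sum_{n\ge1}\frac{b(n)}{-n}(-z)^{-n}\Bigr).$$
If $(M,Y_M)$ is a weak $V$--module (that is, no grading is required), then so
is $(M,Y_M(\Delta(b,z)\,\cdot\,,z))$.
\end{theorem}

\begin{corollary}\label{flow}
If $L(k,r)$ is an $L(k,0)$--module, then so is $L(k,k-r)$.
\end{corollary}

\begin{proof}
The automorphism $e\leftrightarrow f$, $h\mapsto-h$ of $\g$ induces an
automorphism $\theta$ of $L(k,0)$. Take $b=-\frac12h(-1)\vac$. Then
$a\mapsto Y(\Delta(b,z)\theta a,z)$ is a new $L(k,0)$--module structure on
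$L(k,r)$. In it, $e(n)$, $f(n)$, $h(n)$ act as the old operators
$$f(n+1),\qquad e(n-1),\qquad k\delta_{n,0}-h(n).$$
The new module is irreducible. The two raising generators $e(0)$ and $f(1)$ are
interchanged, so the old highest weight vector is still a highest weight
vector. Its new $h$--eigenvalue is $k-r$.
\end{proof}

\section{Irreducible $L(k,0)$--modules in the category $\cO$}

\subsection{Admissible weights for $A_1^{(1)}$}

We use the standard notation $\Lambda_0,\Lambda_1,\rho,\alpha,\delta$, with
$(\alpha,\alpha)=2$. Up to a multiple of $\delta$, the highest weight of
$L(k,r)$ is $\lambda_r=(k-r)\Lambda_0+r\Lambda_1$. The positive real roots are
$j\delta+\alpha$ $(j\ge0)$ and $j\delta-\alpha$ $(j\ge1)$, and
\begin{equation}\label{pair}
(\lambda_r+\rho,\,j\delta\pm\alpha)=jt\pm(r+1).
\end{equation}

\begin{definition}[{[KW]}]
A level $k=p/q$, with $p,q$ coprime integers and $q\ge1$, is admissible if
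$2q+p\ge2$. A weight $\lambda$ is admissible if
$(\lambda+\rho,\beta)\notin-\Z_+$ for all positive real roots $\beta$, and the
real roots $\beta$ with $(\lambda+\rho,\beta)\in\Z$ span $\Q\alpha+\Q\delta$.
\end{definition}

From now on $k=p/q$ is admissible. Set
$$N=2q+p-1,\qquad
S=\{\,n-it\ :\ n=0,\dots,N-1;\ \ i=0,\dots,q-1\,\}.$$
Thus $N\ge1$, and $t=(N+1)/q$ is in lowest terms.

\begin{lemma}[{[KW]}]\label{adm}
The weight $\lambda_r$ is admissible if and only if $r\in S$.
\end{lemma}

\begin{proof}
By (\ref{pair}), the second condition of the definition means that $r=n-it$ for
some integers $n,i$ with $0\le i<q$. The smallest integers in the two series
(\ref{pair}) are then $n+1$ (for $j=i$) and $N-n$ (for $j=q-i$). The first
condition says that both are positive.
\end{proof}

\subsection{The Kac--Kazhdan theorem}

Let $\hat M(\lambda)$ be the Verma module for $\hg$, extended by the degree
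operator, and let $\hat L(\lambda)$ be its irreducible quotient. Since
$t\ne0$, Theorem 2 of [KK] takes the following form.

\begin{theorem}[Kac--Kazhdan]\label{kk}
Let $\lambda$ have level $k$. Then $\hat L(\mu)$ is a subquotient of
$\hat M(\lambda)$ if and only if $\mu$ is reached from $\lambda$ by finitely
many steps $\nu\mapsto\nu-n\beta$, where $\beta$ is a positive real root and
$n=(\nu+\rho,\beta)$ is a positive integer.
\end{theorem}

We need only one consequence of it.

\begin{lemma}\label{exist}
$J_{Nq}\ne0$.
\end{lemma}

\begin{proof}
Put $\lambda=k\Lambda_0$ and $\mu=\lambda-N(q\delta-\alpha)$. Since $qt-1=N$,
the module $\hat L(\mu)$ is a subquotient of $\hat M(\lambda)$.

It is not a subquotient of $\hat M(\lambda-\alpha)$. Indeed, by (\ref{pair})
with $r=-2$, a first step from $\lambda-\alpha$ subtracts
$(jt\mp1)(j\delta\pm\alpha)$, where $j$ is a positive multiple of $q$. Either
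the coefficient of $\delta$ here exceeds $Nq$, or the step subtracts
$N(q\delta+\alpha)$ and ends at $\mu-(2N+1)\alpha$. In neither case can further
steps reach $\mu$.

Hence $\hat L(\mu)$ is a subquotient of
$M(k,0)=\hat M(\lambda)/\hat M(\lambda-\alpha)$. As $\mu\ne\lambda$, it is a
subquotient of $J$. Vectors of weight $\mu$ have degree $Nq$.
\end{proof}

\subsection{Fundamental lemmas}

\begin{lemma}\label{cas}
Let $W$ be a submodule of $M(k,r)$. Let $w\in W$ have degree $d$ and
$h$--eigenvalue $r+2m$. If $e(0)w=0$ and $w\notin\hg_-W$, then
$$m(m+r+1)=td.$$
\end{lemma}

\begin{proof}
By (\ref{sug}), $4tL_0w\equiv(C-1)w$ modulo $\hg_-W$. Therefore
$(r+1)^2+4td=(r+2m+1)^2$.
\end{proof}

\begin{lemma}\label{gen}
Let $r\notin\Q$. Then $Y(a,z)\ne0$ on $L(k,r)$ for every nonzero
$a\in M(k,0)$.
\end{lemma}

\begin{proof}
Let $W$ be a nonzero submodule of $M(k,r)$, and let $d$ be its lowest degree.
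The $h$--eigenvalues in this degree have the form $r+2m$, with $m\in\Z$ and
$m\le d$. Lemma \ref{cas} applies to an eigenvector with $m$ maximal. Since $t$
is rational and $r$ is not, it gives $m=d=0$, so $W=M(k,r)$. Hence
$L(k,r)=M(k,r)=U(\hg_-)\otimes V(r)$.

Write $a=y\vac$, where $y\in U(\hg_-)$ has PBW degree $s$, and take
$0\ne v\in V(r)$. In (\ref{Y}) the operators $x(n)$ with $n\ge0$ stand on the
right, and they preserve $V(r)$. So the terms of $Y(a,z)v$ that contain such an
operator have PBW degree less than $s$ in the factor $U(\hg_-)$. The remaining
terms form a power series in $z$ with constant term $y\otimes v$. Thus the
constant term of $Y(a,z)v$ is $y\otimes v$ plus terms of lower PBW degree, and
it is not zero.
\end{proof}

The next lemma is a standard fact about $U(sl_2)$.

\begin{lemma}\label{poly}
Let $Q\in U(\g)$ have PBW degree at most $d$, and suppose that $[e,Q]=0$ and
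$[h,Q]=2mQ$, $m\in\Z_+$. Then $Q=e^m\phi(C)$ for a polynomial $\phi$. Moreover,
$Q\,V(r)=0$ if and only if $r$ is a root of
\begin{equation}\label{P}
P(r)=r(r-1)\cdots(r-m+1)\,\phi\bigl((r+1)^2\bigr).
\end{equation}
If $Q\ne0$, then $P\ne0$ and $\deg P\le d$.
\end{lemma}

\begin{proof}
The element $Q$ is a combination of monomials $e^{m+a}f^ah^b$. Since
$4ef=C-(h-1)^2$, induction on $a$ shows that $e^af^a$ is a polynomial in $h$
and $C$. So $Q=e^m\phi(h,C)$. The symbols of $e,h,C$ are algebraically
independent in the symmetric algebra of $\g$, so such expressions are unique.
Now
$$0=[e,Q]=e^{m+1}\bigl(\phi(h,C)-\phi(h+2,C)\bigr)$$
shows that $\phi$ does not depend on $h$. If $Q\ne0$, its PBW degree is
$m+2\deg\phi=\deg P$. Finally, $Q$ acts on $V(r)$ as $\phi((r+1)^2)e^m$, and
$e^mV(r)=0$ exactly when $r\in\{0,\dots,m-1\}$.
\end{proof}

\subsection{Counting the representations}

We want to determine the set
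$$X=\{\,r\in\C\ :\ L(k,r)\mbox{ is an $L(k,0)$--module}\,\}.$$
Let $d$ be the lowest degree in which $J$ is nonzero. By Lemma \ref{exist},
$1\le d\le Nq$.

Each $J_n$ is a finite-dimensional $\g$--module, so we can choose a graded
$\g$--submodule $G$ with $J=G\oplus\hg_-J$. Then $G_d=J_d$, and $J=U(\hg_-)G$
by induction on the degree. Decompose each $G_n$ into irreducible
$\g$--modules, and let $v_j$ run over their highest weight vectors. If $v_j$
has degree $d_j$ and $h$--eigenvalue $2m_j$, then $m_j\in\Z_+$, and Lemma
\ref{cas} with $r=0$ gives $m_j(m_j+1)=td_j$.

Let $m$ be the smallest of the $m_j$. It corresponds to the smallest degree, so
$m(m+1)=td$. Since $0<td\le tNq=N(N+1)$, we obtain
\begin{equation}\label{md}
1\le m\le N,\qquad d=mq\,\frac{m+1}{N+1}.
\end{equation}

By (\ref{F}), Lemma \ref{poly} applies to $Q_j=F(v_j)$. Write
$Q_j=e^{m_j}\phi_j(C)$, and let $P_j$ be the corresponding polynomial
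(\ref{P}). Again by (\ref{F}), we have $F(J)=F(G)U(\g)$, and this is the
two-sided ideal generated by the $Q_j$. Theorem \ref{zhu} now gives
\begin{equation}\label{X}
X=\{\,r\in\C\ :\ P_j(r)=0\mbox{ for all }j\,\}.
\end{equation}

\begin{proposition}\label{count}
The set $X$ has the following properties.
\begin{itemize}
\item[(1)] $0,1,\dots,m-1\in X$.
\item[(2)] If $r\in X$ and $r\notin\Z$, then $-r-2\in X$.
\item[(3)] $X$ has at most $d$ elements.
\end{itemize}
\end{proposition}

\begin{proof}
(1) These numbers are roots of every $P_j$, because $m_j\ge m$.

(2) For such $r$ we have $\phi_j((r+1)^2)=0$ for all $j$, and $(r+1)^2$ is
invariant under $r\mapsto-r-2$.

(3) The $\g$--module $J_d$ is killed by all $x(n)$ with $n>0$. Hence
$K=U(\hg_-)J_d$ is a nonzero proper ideal. By Lemma \ref{gen} it acts
nontrivially on $L(k,r)$ for $r\notin\Q$. So $F(K)=F(J_d)U(\g)$ is nonzero, by
Theorem \ref{zhu}. It follows that $Q_j\ne0$ for some $j$ with $d_j=d$. Then
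$P_j$ is a nonzero polynomial of degree at most $d$ which vanishes on $X$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Adamovi\'c--Milas]\label{main}
Let $k$ be admissible. The irreducible $L(k,0)$--modules in the category $\cO$
are precisely the modules $L(k,r)$, $r\in S$. Equivalently, they are the
irreducible highest weight modules of level $k$ whose highest weight is
admissible.
\end{theorem}

\begin{proof}
Let $n\in\{0,\dots,m-1\}$. We show by induction that $n-it\in X$ for
$i=0,\dots,q-1$. The case $i=0$ is Proposition \ref{count}(1). Suppose that
$r=n-it\in X$ and $i+1<q$. By Corollary \ref{flow}, $X$ contains
$k-r=(i+1)t-n-2$, which is not an integer. By Proposition \ref{count}(2), $X$
then contains $-(k-r)-2=r-t$.

These $mq$ numbers $n-it$ are distinct, because $t$ has denominator $q$.
Proposition \ref{count}(3) and (\ref{md}) give
$$mq\ \le\ |X|\ \le\ d\ =\ mq\,\frac{m+1}{N+1}\ \le\ mq .$$
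So equality holds throughout. Therefore $m=N$, $d=Nq$, and $X$ consists of the
numbers just found, that is, $X=S$. The second statement follows from Lemma
\ref{adm}.
\end{proof}

Rationality in the category $\cO$ is deduced from this as in [AM].

\begin{corollary}
Every $L(k,0)$--module in the category $\cO$ is a direct sum of modules
$L(k,r)$, $r\in S$.
\end{corollary}

\begin{proof}
Kac and Wakimoto [KW] proved that a $\hg$--module in $\cO$ is completely
reducible if all its irreducible subquotients have admissible highest weights.
For an $L(k,0)$--module this hypothesis holds by Theorem \ref{main}.
\end{proof}

\section{Irreducible $L(k,0)$--modules in the category of weight modules}

The count also determines the relation that we did not compute, so we recover
the presentation of Zhu's algebra (compare [RW]). Put
$\Gamma=\{(r+1)^2:r\in S\setminus\Z\}$.

\begin{proposition}\label{alg}
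$A(L(k,0))$ is the quotient of $U(\g)$ by the two-sided ideal generated by
$$Q=e^N\prod_{\gamma\in\Gamma}(C-\gamma).$$
\end{proposition}

\begin{proof}
By (\ref{X}) and Theorem \ref{main}, every $\phi_j$ vanishes on $\Gamma$. Also
$m_j\ge m=N$. So every $Q_j$ is a multiple of $Q$. The polynomial (\ref{P})
attached to $Q$ vanishes on $S$, so $Q$ has PBW degree at least $|S|=Nq$. In
the proof of Proposition \ref{count}(3) we found a nonzero $Q_j$ of PBW degree
at most $d=Nq$. This $Q_j$ must be a scalar multiple of $Q$.
\end{proof}

For $r,\mu\in\C$ let $E_{r,\mu}$ be the $\g$--module with basis $E_i$,
$i\in\Z$, and action
$$eE_i=-(\mu+i)E_{i-1},\quad hE_i=(r-2\mu-2i)E_i,\quad
fE_i=(\mu+i-r)E_{i+1}.$$
It is classical that the irreducible weight modules for $\g$ are the $V(r)$,
their restricted duals $V(r)^*$, and the $E_{r,\mu}$ with $\mu\notin\Z$ and
$r-\mu\notin\Z$. On each of them $C$ acts as $(r+1)^2$.

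\begin{theorem}[{[AM]}]
The irreducible $\Z_+$--graded $L(k,0)$--modules whose top level is a weight
module are:
\begin{itemize}
\item[(1)] $L(k,V(r))$, $r\in S$;
\item[(2)] $L(k,V(r)^*)$, $r\in S$;
\item[(3)] $L(k,E_{r,\mu})$, $r\in S\setminus\Z$, $\mu\notin\Z$,
$r-\mu\notin\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{zhu} and Proposition \ref{alg}, we must find the irreducible
weight modules $U$ with $QU=0$. This holds exactly when $e^NU=0$ or
$(r+1)^2\in\Gamma$. The first condition means that $U=V(r)\cong V(r)^*$ with
$r\in\{0,\dots,N-1\}=S\cap\Z$. The second means that $r\in S\setminus\Z$, since
this set is stable under $r\mapsto-r-2$ by Proposition \ref{count}(2).
\end{proof}

\section{Connection with other approaches}

The proofs in [AM], [DLM] and [RW] start from the fact that $J$ is generated by
one singular vector. They write this vector explicitly, in $U(\hg)$ or in a
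free field realization, and evaluate its image in Zhu's algebra. We use none of
these steps. The only information about $J$ taken from the structure theory of
Verma modules is that it is nonzero in some degree at most $Nq$.

Proposition \ref{count}(2) is a rank one case of a lemma of Duflo and Joseph.
Arakawa [Ar] combined that lemma with Li's twisting, as we do, to obtain all
admissible modules from those with finite-dimensional top level. He also uses
the normal form of Lemma \ref{poly}. For the modules with finite-dimensional
top level he quotes a theorem of Frenkel and Malikov, and for completeness he
reduces to [AM]. Parts (1) and (3) of Proposition \ref{count} replace these two
inputs. Another way to construct the modules, from Virasoro minimal models and
a lattice vertex algebra, is given in [Ad].

For $osp(1|2)$, the bound on the degree of a relation by the conformal weight
of the singular vector is used by Wood [W]. Creutzig, Kanade, Liu and Ridout
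[CKLR] build $osp(1|2)$ modules from the known $A_1^{(1)}$ and Virasoro
modules, and then prove in Zhu's algebra that their list is complete. The
nonvanishing of $F(J_d)$ is also known. Arakawa, Jiang and Moreau [AJM] prove a
stronger statement for all simple $\g$. We do not claim the use of a generic
Verma module in Lemma \ref{gen} as new either; compare [BMRW] for the
superconformal case.

What this paper adds is the observation that, for $A_1^{(1)}$, the relation
$m(m+1)=td$ makes the elementary lower bound $mq$ meet the elementary upper
bound $d$, so that no realization of the modules or of the singular vector is
needed.

\end{document}
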